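\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{On finite criteria for dominance by minuscule elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can a given coweight $\lambda$ be made dominant by a $\lambda$-minuscule element of a Coxeter group? Under a symmetry hypothesis on the Cartan matrix, Gashi and Schedler showed that it can exactly when it lies in the Tits cone and satisfies one inequality for each positive root. We prove that an explicit finite set of these inequalities suffices, and that this set is optimal for all simply-laced graphs. For integral coweights in any Kac--Moody type we remove the Tits cone condition and give a sharp length bound. Without the symmetry hypothesis, we prove that the question is NP-complete, already in type $A$.
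\end{abstract}
\maketitle

\section{Introduction}

One step in Gashi's proof \cite{Ga} of the Kottwitz--Rapoport converse to Mazur's inequality moves a coweight into the dominant chamber by simple reflections, each of which adds a single simple coroot. Gashi and Schedler \cite{GS} determined when this is possible, and studied the same question for general Coxeter groups. We fix some notation before stating their answer and ours.

Let $I$ be a set with $n$ elements. A \emph{Cartan matrix} is a real matrix $C=(c_{ij})_{i,j\in I}$ with $c_{ii}=2$ such that, for $i\ne j$, the entries $c_{ij},c_{ji}$ are both zero or both negative, and either $c_{ij}c_{ji}=4\cos^2(\pi/n_{ij})$ for an integer $n_{ij}\geq2$, or $c_{ij}c_{ji}\geq4$ and $n_{ij}=\infty$. The $n_{ij}$ define a Coxeter group $W$ with generators $s_i$. Let $\Gamma$ be the graph on $I$ in which distinct $i,j$ are adjacent when $c_{ij}\neq0$. We call $C$ \emph{simply-laced} if its off-diagonal entries are $0$ or $-1$; the graph may then be any finite simple graph.

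The simple roots $\alpha_i$ are the standard basis of $\R^I$. Coweights lie in a second copy of $\R^I$, paired with the first by the dot product, and the simple coroot $\alpha_i^\vee$ is the $i$-th row of $C$. The group acts by
\[
s_i x=x-(x\cdot\alpha_i^\vee)\alpha_i,\qquad s_i\lambda=\lambda-\lambda_i\alpha_i^\vee .
\]
Let $\Delta=\bigcup_i W\alpha_i$ be the set of (real) roots and $\Delta_+$ the set of those with nonnegative coordinates. A coweight is \emph{dominant} if its coordinates are nonnegative, and the \emph{Tits cone} $T$ is the set of $W$-translates of dominant coweights. An element $w$ is \emph{$\lambda$-minuscule} if it has a reduced expression whose letters $s_i$, applied successively to $\lambda$, each add $\xi\alpha_i^\vee$ for some $0<\xi\leq1$. We call $\lambda$ \emph{winning} if $w\lambda$ is dominant for some $\lambda$-minuscule $w$.

The general result of Gashi and Schedler \cite[Corollary 5.5]{GS} assumes that
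\begin{equation}\label{sym}
c_{ij}=c_{ji}\quad\text{whenever $n_{ij}$ is odd.}
\end{equation}
It says that $\lambda$ is then winning if and only if $\lambda\in T$ and
\begin{equation}\label{all}
\beta\cdot\lambda\geq-1\quad\text{for all }\beta\in\Delta_+ .
\end{equation}
Beyond the finite and affine types, this leaves infinitely many inequalities to check, in addition to the condition $\lambda\in T$. When \eqref{sym} fails, the winning coweights are not determined in \cite{GS}. We treat these three points in turn.

For $\beta\in\Delta_+$, with coroot $\beta^\vee$, and $i\in I$, put $a=-\beta\cdot\alpha_i^\vee$ and $b=-\alpha_i\cdot\beta^\vee$. Call the step $\beta\to s_i\beta$ \emph{short} if
\begin{equation}\label{short}
a,b>0,\quad\text{and}\quad ab<4\ \text{ or }\ b<2 .
\end{equation}
Let $\Sigma\subseteq\Delta_+$ consist of the simple roots and all roots obtained from them by sequences of short steps.

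\begin{thm}\label{A}
Let $C$ be any Cartan matrix satisfying \eqref{sym}. Then $\Sigma$ is finite, and $\lambda\in\R^I$ is winning if and only if $\lambda\in T$ and $\beta\cdot\lambda\geq-1$ for all $\beta\in\Sigma$. If $C$ is simply-laced, none of these inequalities can be omitted.
\end{thm}

The integral Cartan matrices are the generalized Cartan matrices of Kac--Moody theory, and they all satisfy \eqref{sym}. For these the Tits cone can be left out, so that \cite[Theorem 1.1]{GS} holds unchanged in every connected non-affine type.

\begin{thm}\label{B}
Let $C$ be integral and $\Gamma$ connected. Then $\lambda\in\Z^I$ is winning if and only if
\begin{enumerate}
\item[(i)] $\lambda$ satisfies \eqref{all}, and
\item[(ii)] if $C$ is affine, with null root $\delta$, then $\lambda=0$ or $\delta\cdot\lambda\neq0$.
\end{enumerate}
A $\lambda$-minuscule element making $\lambda$ dominant has length at most $n(n+1)/2$, and this bound is attained for every $n$.
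\end{thm}

The description by forbidden restrictions in \cite[Theorem 1.4]{GS} also extends to all graphs.

\begin{thm}\label{Cthm}
Let $C$ be simply-laced. Then $\lambda\in\Z^I\cap T$ is winning if and only if
\begin{enumerate}
\item[(i)] $\lambda_i\geq-1$ for all $i$, and
\item[(ii)] there is no $\beta\in\Sigma$ such that $\lambda$ agrees with $-\beta^\vee$ on the support of $\beta$.
\end{enumerate}
\end{thm}

One would most like a criterion of this kind for every Cartan matrix. Our last theorem shows that there is none. No system of linear inequalities can serve, and, unless $\mathrm P=\mathrm{NP}$, neither can any condition checkable in polynomial time. We say that $C$ has \emph{type $A_n$} if $\Gamma$ is a path and $n_{ij}=3$ on its edges. In this case $T=\R^n$.

\begin{thm}\label{D}
There is a Cartan matrix of type $A_3$ whose set of winning coweights is not convex. Moreover, for each fixed $\varepsilon>0$ the following problem is NP-complete: given a rational Cartan matrix of type $A_n$, with entries within $\varepsilon$ of the usual ones, and given $\lambda\in\Q^n$, decide whether $\lambda$ is winning.
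\end{thm}

\begin{rem}
For the standard geometric representation, $\Sigma$ is the set of small, or dominance-minimal, roots. Brink and Howlett \cite{BH} proved that this set is finite (see also \cite[\S4.7]{BB}). In that case the reduction to $\Sigma$ can also be derived from the relation between dominance of roots and the dual of the Tits cone \cite{Dy,Fu1}. Donnelly \cite[Theorem 3.13]{Don} gave an asymmetric version of the Brink--Howlett theorem. However, for asymmetric $C$ the dominance-minimal roots do not suffice in Theorem \ref{A} (Remark \ref{extra}), and we prove finiteness by a different argument.
\end{rem}

\begin{rem}
Integral weights satisfying \eqref{all} are called pre-dominant by Nakada \cite{Na}. The first assertion of Theorem \ref{B} is a short deduction from the fact, due to Eriksson \cite{Er1}, that periodic numbers games occur only in affine type; such games are studied in \cite{GSS}. It has a counterpart for posets in Strayer's classification \cite{Str}, which builds on work of Green and McGregor-Dorsey. The elements in the second assertion are inverse to the dominant minuscule elements classified by Proctor \cite{Pr} and Stembridge \cite{Ste}. Our proof of the bound does not use that classification.
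\end{rem}

In \S\ref{game} we recall the numbers game and the facts about roots that we need. Theorem \ref{A} is proved in \S\ref{real}, and Theorems \ref{B} and \ref{Cthm} in \S\ref{int}. In \S\ref{asym}, which is independent of those two sections, we drop \eqref{sym} and prove Theorem \ref{D}.

\section{Roots and the numbers game}\label{game}

\subsection{Preliminaries on roots}
The action of $W$ on the span of the roots is faithful, and $wx\cdot w\lambda=x\cdot\lambda$. We have $\Delta=\Delta_+\sqcup-\Delta_+$, and $w\alpha_i$ is negative exactly when $\ell(ws_i)<\ell(w)$ \cite[\S4.2]{BB}. The \emph{height} $h(x)$ is the sum of the coordinates of $x$. The \emph{depth} $\dep(\beta)$ of $\beta\in\Delta_+$ is the least length of an element making $\beta$ negative.

Assume \eqref{sym}. We use the following standard facts; see \cite[Chapter 4]{BB}, \cite{Don}, \cite{Fu2} and \cite[\S5]{GS}.
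\begin{enumerate}
\item[(R1)] The only roots proportional to a root $\beta$ are $\pm\beta$, and $s_i$ permutes $\Delta_+\setminus\{\alpha_i\}$.
\item[(R2)] For $\beta=w\alpha_j$, the coroot $\beta^\vee=w\alpha_j^\vee$ and the reflection $s_\beta=ws_jw^{-1}$ depend only on $\beta$. We have $s_\beta x=x-(x\cdot\beta^\vee)\beta$.
\item[(R3)] For $\beta\in\Delta_+\setminus\{\alpha_i\}$, the numbers $\beta\cdot\alpha_i^\vee$ and $\alpha_i\cdot\beta^\vee$ have the same sign, and this sign equals $\dep(\beta)-\dep(s_i\beta)$.
\end{enumerate}
(To see that the signs agree, note that $\alpha_i\cdot\beta^\vee>0$ exactly when $s_\beta\alpha_i$ is negative, that is, when $\ell(s_\beta s_i)<\ell(s_\beta)$. The transposed matrix gives the same test for $\beta\cdot\alpha_i^\vee>0$. For the negative sign, replace $\beta$ by $s_i\beta$.)

For $J\subseteq I$, let $W_J$ be generated by the $s_i$ with $i\in J$. By a theorem of Tits, every finite subgroup of $W$ is conjugate into a finite $W_J$ \cite[\S4.5]{BB}. We also need Vinberg's trichotomy.

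\begin{prop}[\cite{Vi}]\label{tri}
A nonempty connected subset $J\subseteq I$ has exactly one of the following types.
\begin{enumerate}
\item[(i)] \emph{Finite:} the group $W_J$ is finite.
\item[(ii)] \emph{Affine:} some $\delta\in\R_{>0}^J$ satisfies $\delta\cdot\alpha_i^\vee=0$ for all $i\in J$. Then $W_J$ is an affine Weyl group. It acts on $\R^J/\R\delta$ through a finite group, and it acts properly on each hyperplane $\{v\in\R^J\mid\delta\cdot v=c\}$ with $c\ne0$.
\item[(iii)] \emph{Indefinite:} some $\gamma\in\R_{>0}^J$ satisfies $\gamma\cdot\alpha_i^\vee<0$ for all $i\in J$.
\end{enumerate}
\end{prop}

\subsection{The game and its cutoff}
In the numbers game of Mozes \cite{Mo} and Eriksson \cite{Er2}, a coweight $v$ is called a \emph{configuration} and its coordinates are called \emph{amplitudes}. A move \emph{fires} a vertex $i$ with $v_i<0$, replacing $v$ by $s_iv$. An amplitude can increase only when its own vertex is fired. The vertices fired in any play spell a reduced word.

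In the game with a cutoff \cite{Ga,GS}, a configuration with an amplitude below $-1$ is \emph{forbidden}. Thus $v$ is winning exactly when some play leads from $v$ to a dominant configuration and meets no forbidden one.

Assume \eqref{sym}, and put $N(v)=\{\beta\in\Delta_+\mid\beta\cdot v<0\}$. If $v_i<0$, then by (R1) the reflection $s_i$ gives a bijection $N(v)\setminus\{\alpha_i\}\to N(s_iv)$ that preserves the pairing with the configuration. This leads to the following known statement.

\begin{prop}[{\cite[\S5]{GS}}]\label{known}
Assume \eqref{sym}. Then $v\in T$ if and only if $N(v)$ is finite, and in that case every play, continued as long as possible, reaches a dominant configuration after exactly $|N(v)|$ moves. The configuration $v$ is winning if and only if it lies in $T$ and satisfies \eqref{all}. Condition \eqref{all} holds if and only if no play from $v$ meets a forbidden configuration.
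\end{prop}

\begin{lemma}\label{level}
If an infinite play on a connected graph of affine type stays bounded, then $\delta\cdot v=0$ throughout.
\end{lemma}
\begin{proof}
Moves preserve $\delta\cdot v$. The initial segments of the play give infinitely many distinct group elements that carry $v$ into a bounded set. Now apply Proposition \ref{tri}(ii).
\end{proof}

\section{The case of real amplitudes}\label{real}

Throughout this section we assume \eqref{sym}. Call $\beta\in\Delta_+$ \emph{critical} for $v$ if $\beta\cdot v<-1$ and $\beta$ has least depth among the positive roots with this property.

\begin{thm}\label{mt}
\begin{enumerate}
\item[(i)] If $v\in T$, then every root critical for $v$ lies in $\Sigma$.
\item[(ii)] The set $\Sigma$ is finite.
\item[(iii)] If $C$ is simply-laced and $\beta\in\Sigma$, then some $v\in T$ has $\beta\cdot v<-1$ and $\gamma\cdot v\geq-1$ for all $\gamma\in\Sigma\setminus\{\beta\}$.
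\end{enumerate}
\end{thm}

\begin{rem}
Together with Proposition \ref{known}, this gives Theorem \ref{A}.
\end{rem}

We prepare the proof with three lemmas. The first uses two roots to certify that a configuration lies outside the Tits cone.

\begin{lemma}\label{dih}
Let $\rho_0,\rho_1\in\Delta$ be linearly independent. Suppose that $p=\rho_0\cdot\rho_1^\vee$ and $q=\rho_1\cdot\rho_0^\vee$ are positive, with $pq\geq4$. Suppose also that both of the linear functions $\varphi(x)=h(x)$ and $\varphi(x)=-x\cdot v$ satisfy
\[
\varphi(\rho_1)>0,\qquad p\,\varphi(\rho_1)\geq2\varphi(\rho_0).
\]
Then $N(v)$ is infinite.
\end{lemma}
\begin{proof}
Put $\rho_2=-s_{\rho_1}\rho_0=p\rho_1-\rho_0$. Then $\rho_1\cdot\rho_2^\vee=q$ and $\rho_2\cdot\rho_1^\vee=p$. For either function,
\[
\varphi(\rho_2)\geq\tfrac p2\varphi(\rho_1)>0,\qquad q\,\varphi(\rho_2)\geq\tfrac{pq}2\varphi(\rho_1)\geq2\varphi(\rho_1).
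\]
So $(\rho_1,\rho_2)$ again satisfies the hypotheses. Iterating, we get roots $\rho_1,\rho_2,\ldots\in N(v)$, all in one plane, with $\rho_k\wedge\rho_{k+1}=\rho_0\wedge\rho_1\neq0$. The points $\rho_k/h(\rho_k)$, for $k\geq1$, therefore move strictly monotonically along a line, and the roots are distinct.
\end{proof}

\begin{lemma}\label{crit}
Let $v\in T$, let $\beta$ be critical for $v$ and not simple, and choose $i$ such that $\beta'=s_i\beta$ has smaller depth. Then $-1\leq v_i<0$, the root $\beta'$ is critical for $s_iv$, and the step $\beta'\to\beta$ is short.
\end{lemma}
\begin{proof}
The first two assertions follow the proof of \cite[Theorem 5.3]{GS}. By (R3), $a=-\beta'\cdot\alpha_i^\vee$ and $b=-\alpha_i\cdot\beta'^\vee$ are positive, and $\beta=\beta'+a\alpha_i$. Minimality of the depth gives $v_i\geq-1$ and $\beta'\cdot v\geq-1>\beta\cdot v$, so $v_i<0$. Put $z=s_iv$. The positive roots whose pairing with $z$ is below $-1$ are the images under $s_i$ of those for $v$. Since $s_i$ changes depths by at most one, $\beta'$ is critical for $z$.

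Suppose that the step is not short, so that $ab\geq4$ and $b\geq2$. Apply Lemma \ref{dih} to $z$ with $\rho_0=-\alpha_i$ and $\rho_1=\beta'$, for which $p=b$ and $q=a$. The conditions on $h$ hold because $h(\rho_0)<0<h(\rho_1)$. The others hold because $-\rho_0\cdot z=-v_i\leq1<-\rho_1\cdot z$ and $p\geq2$. Hence $N(z)$ is infinite, contradicting $z\in T$.
\end{proof}

\begin{lemma}\label{bound}
There is a constant $B$, depending only on $C$, such that $b\leq B$ for every short step.
\end{lemma}
\begin{proof}
It suffices to show that the short steps $\beta\to s_i\beta$ with $ab<4$ give finitely many values of $b$. On the plane $P$ spanned by $\alpha_i$ and $\beta$, the element $s_is_\beta$ has determinant $1$ and trace $ab-2\in(-2,2)$, so it is conjugate to a rotation. If this rotation had infinite order, every nonempty open cone in $P$ would contain a root. That is impossible, since $\alpha_i-\eta\beta$ has coordinates of both signs for small $\eta>0$.

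Both reflections fix the common kernel of $\alpha_i^\vee$ and $\beta^\vee$, which is a complement to $P$ because $ab\neq4$. They therefore generate a finite subgroup of $W$, and this is conjugate into a finite $W_J$. By (R1), only finitely many roots have their reflections in one of the finite groups $W_J$. Thus the pairs $(\alpha_i,\beta)$ under consideration lie in finitely many $W$-orbits, and $b$ is constant on each orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
(i) This follows from Lemma \ref{crit} by induction on depth.

(ii) Suppose that $\Sigma$ is infinite. By K\H{o}nig's lemma there is an infinite sequence of short steps $\beta_{k-1}\to\beta_k=s_{i_k}\beta_{k-1}$, starting from some $\beta_0=\alpha_j$. Write $a_k,b_k$ for the numbers attached to the $k$-th step. The coroots
\begin{equation}\label{zk}
z_k:=\beta_k^\vee=\alpha_j^\vee+b_1\alpha_{i_1}^\vee+\cdots+b_k\alpha_{i_k}^\vee
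\end{equation}
form an infinite play of the numbers game without cutoff, in which $i_k$ is fired at amplitude $-b_k\in[-B,0)$.

Let $J$ be a connected component of the set of vertices fired infinitely often. Once a vertex of $J$ has been fired, its amplitude stays in $[-B,B]$, since it does not increase between consecutive firings. Eventually no neighbor of $J$ outside $J$ is fired. From then on, the restrictions $z_k|_J$ follow an infinite bounded play on $J$. In particular $J$ is not of finite type.

Suppose that $J$ is indefinite, and extend the vector $\gamma$ of Proposition \ref{tri} by zero. Then $\gamma\cdot\alpha_i^\vee\leq0$ for all $i\in I$, with strict inequality for $i\in J$. By \eqref{zk}, the sequence $\gamma\cdot z_k$ is nonincreasing and eventually negative. It is also bounded, so $b_k\to0$ along the indices with $i_k\in J$. But each amplitude on $J$ is at least the amplitude at which its vertex will next be fired. Hence $\lim\gamma\cdot z_k\geq0$, a contradiction.

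Suppose that $J$ is affine, and extend $\delta$ by zero. Then $\delta\cdot\alpha_i^\vee\leq0$ for all $i$, with strict inequality when $i\notin J$ is adjacent to $J$. By Lemma \ref{level}, $\delta\cdot z_k=0$ for large $k$. By \eqref{zk}, this then holds for all $k$, and none of $j,i_1,i_2,\ldots$ is a neighbor of $J$ outside $J$. These vertices form a connected set, since every $a_k$ is positive. They therefore all lie in $J$.

It follows that the $\beta_k$ fall into finitely many classes modulo $\R\delta$. Their heights increase, so $\beta_k=\beta_l+c\delta$ for some $l<k$ and $c>0$. Put $\rho_t=\beta_t-c\delta$ for $0\leq t\leq k$. Then $\rho_k=\beta_l$ is a positive root and $\rho_{t-1}=s_{i_t}\rho_t$. The root $\rho_0=\alpha_j-c\delta$ is negative, because $|J|\geq2$. By (R1), $\rho_t=\alpha_{i_t}$ for some $t\geq1$. For this $t$,
\[
a_t=\beta_t\cdot\alpha_{i_t}^\vee=2,\qquad b_t=\alpha_{i_t}\cdot\beta_t^\vee=(\beta_t-c\delta)\cdot z_t=2 .
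\]
So the $t$-th step is not short, again a contradiction.

(iii) Here $\Sigma$ is the set of small roots, which are the positive roots dominating no other positive root. If two positive roots have pairing at least $2$, then one dominates the other (\cite{BH}, \cite[\S4.7]{BB}). Hence $\gamma\cdot\beta^\vee\leq1$ for $\gamma\in\Sigma\setminus\{\beta\}$. Choose $\mu\in\R_{>0}^I$ with $\beta\cdot\mu=1$. Then $u=s_\beta\mu=\mu-\beta^\vee$ lies in $T$. It satisfies $\beta\cdot u=-1$, and $\gamma\cdot u>-1$ for the other $\gamma\in\Sigma$. Take $v=(1+\eta)u$ with $\eta>0$ small.
\end{proof}

\begin{rem}\label{extra}
The alternative $b<2$ in \eqref{short} is needed. For $C=\left(\begin{smallmatrix}2&-4\\-1&2\end{smallmatrix}\right)$, the only dominance-minimal roots are the simple ones. The forced play
\[
(-1,\tfrac52)\mapsto(1,-\tfrac32)\mapsto(-\tfrac12,\tfrac32)\mapsto(\tfrac12,-\tfrac12)\mapsto(0,\tfrac12)
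\]
shows that $(-1,\frac52)$ lies in $T$ and is not winning, although its amplitudes are at least $-1$.
\end{rem}

\begin{rem}
For real amplitudes, \eqref{all} does not imply $v\in T$, even in indefinite type. Take $n=2$, $c_{12}=c_{21}=-3$ and $\theta=(3-\sqrt5)/2$. The play from $(-1,\theta^{-1})$ is forced and infinite, with fired amplitudes $-1,-\theta,-\theta^2,\ldots$, so it never meets a forbidden configuration. Thus the Tits cone must appear in Theorem \ref{A}, and $\lambda$ must be integral in Theorem \ref{B}.
\end{rem}

\section{The integral case}\label{int}

Now let $C$ and $v$ be integral. Each move of the game with a cutoff then fires a vertex $i$ of amplitude $-1$ and adds $\alpha_i^\vee$.

\begin{thm}\label{intt}
Let $C$ and $v$ be integral.
\begin{enumerate}
\item[(i)] If $\Gamma$ is connected and some infinite play from $v$ meets no forbidden configuration, then $C$ is affine, $v\neq0$ and $\delta\cdot v=0$.
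\item[(ii)] If $v$ is winning, then $|N(v)|\leq n(n+1)/2$. Equality occurs for every $n$.
\item[(iii)] Suppose that $C$ is simply-laced and that $v\in T$ is not forbidden. If $\beta$ is critical for $v$, then $v$ agrees with $-\beta^\vee$ on $\supp\beta$.
\end{enumerate}
\end{thm}

\begin{rem}
Parts (i) and (ii) imply Theorem \ref{B}. Indeed, under the two conditions of that theorem no play meets a forbidden configuration, and by (i) no play is infinite. Conversely, a winning $v$ satisfies \eqref{all}, and in affine type the only dominant configuration annihilated by $\delta$ is $0$.

Part (iii) and Theorem \ref{mt}(i) show that the conditions of Theorem \ref{Cthm} are sufficient. They are necessary because a configuration agreeing with $-\beta^\vee$ on $\supp\beta$ has $\beta\cdot v=-2$.
\end{rem}

In particular, for any generalized Cartan matrix one can decide whether $v$ is winning by making at most $n(n+1)/2$ moves, chosen arbitrarily. It is winning exactly when these reach a dominant configuration without meeting a forbidden one.

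\begin{proof}
(i) The amplitude at $i$ is always an integer between $-1$ and $\max(v_i,1)$, so some configuration occurs twice. Hence $\sum_i x_i\alpha_i^\vee=0$ for some integers $x_i\geq0$, not all zero. This rules out indefinite type, since the pairing of the sum with $\gamma$ would be negative. Finite type is ruled out because the play is infinite. So $C$ is affine, and Lemma \ref{level} gives $\delta\cdot v=0$. Clearly $v\neq0$.

(ii) Fix a winning play and discard the vertices that it never fires. This does not change the number of moves. As in \cite{Ste}, the remaining graph is a forest. Indeed, on a cycle, consider the vertex whose last firing comes earliest. Its amplitude is $1$ just afterwards, and its two neighbors on the cycle both fire later, so its final amplitude is negative.

We may therefore assume that $C$ is symmetrizable. There is then a $W$-invariant symmetric bilinear form with $(\beta,\beta)>0$ and $x\cdot\beta^\vee=2(x,\beta)/(\beta,\beta)$ for all roots $\beta$. By Proposition \ref{known}, $N(v)$ is finite and $\beta\cdot v=-1$ for each $\beta\in N(v)$. We claim that
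\begin{equation}\label{two}
\gamma\cdot\beta^\vee\in\{0,1\}\quad\text{for distinct }\beta,\gamma\in N(v)\text{ with }(\gamma,\gamma)\leq(\beta,\beta).
\end{equation}
If $\gamma\cdot\beta^\vee<0$, then $s_\beta\gamma$ is a positive root with $s_\beta\gamma\cdot v\leq-2$, contrary to \eqref{all}. If $\gamma\cdot\beta^\vee\geq2$, then also $\beta\cdot\gamma^\vee\geq2$. Label the two roots $\rho_0,\rho_1$ so that $h(\rho_0)\leq h(\rho_1)$. Lemma \ref{dih} then shows that $N(v)$ is infinite. This proves \eqref{two}.

We finish with the polynomial method for two-distance sets (cf.\ \cite{Ko}). For $\beta\in N(v)$, consider the quadratic form
\[
Q_\beta(x)=(x\cdot\beta^\vee)(x\cdot\beta^\vee+x\cdot v).
\]
We have $Q_\beta(\beta)=2$, and $Q_\beta(\gamma)=0$ for $\beta,\gamma$ as in \eqref{two}. If $N(v)$ is ordered by the value of $(\beta,\beta)$, the matrix $(Q_\beta(\gamma))$ is thus triangular with nonzero diagonal. So the $Q_\beta$ are linearly independent, and there are at most $n(n+1)/2$ of them.

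For equality, take the root system of type $C_n$, with positive roots $e_i-e_j$ $(i<j)$ and $e_i+e_j$ $(i\leq j)$. Let $v$ take the value $-\frac12$ on every $e_i$. It is $0$ on the roots of the first kind and $-1$ on the $n(n+1)/2$ roots of the second kind.

(iii) We induct on the depth of $\beta$, which is not simple. Take $i$ and $\beta'$ as in Lemma \ref{crit}, and put $z=s_iv$. Then $v_i=-1$, and the short step $\beta'\to\beta$ has $a=b=1$. Thus $z=v+\alpha_i^\vee$ and $\beta^\vee=\beta'^\vee+\alpha_i^\vee$, so that
\[
v+\beta^\vee=z+\beta'^\vee .
\]
The $i$-th coordinate of the right side is $1-b=0$. It remains to see that the right side vanishes on $\supp\beta'$. If $\beta'=\alpha_j$, then $-2\leq v_j-1\leq z_j<-1$, so $z_j=-2$, as required. Otherwise $z$ is not forbidden, since its critical root $\beta'$ is not simple, and the inductive hypothesis applies.
\end{proof}

\begin{rem}
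Theorem \ref{Cthm} needs $\lambda\in T$, as the configuration $(-1,0,0)$ on a triangle shows. We do not list the minimal obstructions outside the Tits cone. Those configurations are covered by Theorem \ref{B} and the test above.
\end{rem}

\section{Arbitrary Cartan matrices}\label{asym}

If \eqref{sym} fails, then $t\alpha_i$ is a root for some $i$ and some $t>1$ \cite[Lemma 3.1]{Don}. A configuration with $v_i=-1$ and all other amplitudes large is then winning but violates \eqref{all}. So a different criterion would be needed for every such matrix. We study this in type $A$, where the game is a sorting problem.

Consider a word $x=(x_1,\ldots,x_N)$ of real numbers and positive \emph{capacities} $\kappa_1,\ldots,\kappa_{N-1}$. A \emph{swap at level $g$} exchanges the entries in positions $g$ and $g+1$. It is \emph{legal} if
\[
0<x_g-x_{g+1}\leq\kappa_g .
\]
Call $x$ \emph{sortable} if legal swaps can make it nondecreasing. Put
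\begin{equation}\label{dict}
v_g=\frac{x_{g+1}-x_g}{\kappa_g},\qquad c_{g,g\pm1}=-\frac{\kappa_g}{\kappa_{g\pm1}} .
\end{equation}
This defines a Cartan matrix of type $A_{N-1}$ and a configuration, and every such pair arises in this way. A legal swap at level $g$ is a firing of $g$ at an amplitude in $[-1,0)$. An amplitude below $-1$ stays below $-1$ until its vertex is fired, so a legal sorting never meets a forbidden configuration. Hence $v$ is winning if and only if $x$ is sortable.

\begin{thm}\label{sort}
\begin{enumerate}
\item[(i)] For the capacities $(4,8,6)$, the words $(8,6,4,0)$ and $(8,4,2,0)$ are sortable, but their average $(8,5,3,0)$ is not.
\item[(ii)] Sortability of rational words with rational capacities is NP-complete. For fixed $\varepsilon>0$, it remains so when all ratios of capacities are within $\varepsilon$ of $1$.
\end{enumerate}
\end{thm}

\begin{rem}
By \eqref{dict}, this implies Theorem \ref{D}. A different sorting problem on a path, in which each token has a set of permitted destinations and the number of swaps is limited, was shown to be NP-complete by Gu\'spiel \cite{Gu}. We do not use that result.
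\end{rem}

\subsection{Proof of Theorem \ref{sort}}
We say that two entries \emph{meet} when they are swapped. Any two entries meet at most once.

For (i), the first word is sorted by swaps at levels $2,1,3,2,1,3$, and the second by swaps at levels $1,3,2,1,3,2$. In a sorting of $(8,5,3,0)$, each of $8$ and $0$ is swapped exactly once at each level. They can meet only at level $2$. At level $1$, the entry $8$ can meet only $5$, and $0$ can meet only $3$. So $0$ meets $5$ at level $3$. When $8$ meets $0$, both have therefore already met $5$, which must then lie both to their left and to their right. This is impossible.

For (ii), a list of at most $N(N-1)/2$ swaps certifies sortability, so the problem is in NP. We reduce from satisfiability of formulas whose clauses have at most three variables and are each \emph{positive} (no variable negated) or \emph{negative} (all variables negated). This problem is NP-complete \cite{GJ}. Indeed, in a 3-SAT formula one can replace each $\neg y$ by a new variable $y'$ and add the clauses $y\vee y'$ and $\neg y\vee\neg y'$.

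Let the variables be $y_1,\ldots,y_r$. Number the clauses $1,\ldots,m$, with the positive clauses first. Let clause $j$ have $k_j\in\{1,2,3\}$ distinct variables, and put $\sigma_j=0$ if it is positive and $\sigma_j=1$ if it is negative. Thus clause $j$ is satisfied when one of its variables has a value different from $\sigma_j$. When $j$ is fixed, we write $i_0<\cdots<i_{k_j-1}$ for the indices of its variables.

\smallskip\noindent\emph{The word.}
Put $M=r+m$ and $H=M\lceil1/\varepsilon\rceil$. The entries take the values
\[
u=H,\qquad d=-H,\qquad U_i=H+M+i\ \ (1\leq i\leq r),\qquad D_j=-(H+M+j)\ \ (1\leq j\leq m).
\]
Let $A$ be the word of length $a=4r+1$ in which each $U_i$ occurs once, with $R_i=4i$ entries to its right, and all other entries are $u$. Let $B$ be the word of length $b=4rm+1$ in which each $D_j$ occurs once, with $L_j=4rj$ entries to its left, and all other entries are $d$. With $K=b^2$, the word to be sorted is
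\[
x=u^K\,A\,B\,d^K,\qquad N=2K+a+b .
\]

\smallskip\noindent\emph{The capacities.}
Put $G_i=R_i-1\leq a$ and $G'_j=L_j-(k_j-1)\leq b$. Both sequences are strictly increasing.
\begin{itemize}
\item For $1\leq t\leq a$, the \emph{$t$-th right gate} is the level $K+b+ta$. Its capacity is $2H+M+\#\{i\mid G_i<t\}$.
\item For $1\leq t\leq b$, the \emph{$t$-th left gate} is the level $K+b-tb$. Its capacity is $2H+M+\#\{j\mid G'_j<t\}$.
\item For each clause $j$ and $0\leq t<k_j$, the level
\begin{equation}\label{narrow}
K+a-R_{i_t}+L_j+\sigma_j-t
\end{equation}
is \emph{narrow}. Its capacity is $2H+2M$.
\item Every other level has capacity $2H+3M$.
\end{itemize}
The left gates lie in $[b,K]$, the right gates lie in $[K+a+b,2K+b]$, and the narrow levels lie strictly between these intervals. The instance has polynomial size, and all ratios of capacities are within $M/H\leq\varepsilon$ of $1$.

For an adjacent pair in decreasing order, the capacities have the following effect.
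\begin{enumerate}
\item[(a)] Two entries of the same sign may be swapped at any level, and so may $u$ and $d$.
\item[(b)] Away from the gates, the only illegal swaps are those of a $U_i$ with a $D_j$ at a narrow level.
\item[(c)] At the $t$-th right gate, $U_i$ may be swapped with $d$ if $t>G_i$, and with no negative entry if $t\leq G_i$.
\item[(d)] At the $t$-th left gate, $D_j$ may be swapped with $u$ if $t>G'_j$, and with no positive entry if $t\leq G'_j$.
\end{enumerate}
There are $K+a$ positive entries in all. So if $U_i$ meets $D_j$ when there are $R_i-p$ positive entries to the right of the pair and $L_j-q$ negative entries to its left, then they meet at level
\begin{equation}\label{meet}
K+a-R_i+L_j+p-q .
\end{equation}

Say that an entry \emph{overtakes} another if they meet, have the same sign, and the first has the larger absolute value. The gates use up almost all the overtaking available to $U_i$ and $D_j$. What remains will record the value of $y_i$ and the choice of a variable satisfying clause $j$.

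\begin{lemma}\label{sound}
If $x$ is sortable, then the formula is satisfiable.
\end{lemma}
\begin{proof}
Fix a legal sorting. The entry $U_i$ can overtake only the $R_i$ positive entries initially to its right. It ends in one of the last $r$ positions, so it crosses every right gate from left to right. By (c), it overtakes an entry at each of the first $G_i$ of these gates. Hence it overtakes at most $R_i-G_i=1$ entry before it first reaches position $K+a+b$.

A $D_j$ moves right only by meeting another $D_{j'}$, so no $D_j$ ever lies beyond position $K+a+b$. When $U_i$ reaches that position, it has therefore met every $D_j$. Thus $U_i$ overtakes at most one entry before it has met all the $D_j$.

Moreover, $U_i$ is not itself overtaken before it has met all the $D_j$. It can be overtaken only by some $U_{i'}$ with $i'>i$. That entry must first overtake the copies of $u$ initially between the two, of which there are at least three. By then all the $D_j$ lie to the left of $U_{i'}$, and hence to the left of $U_i$. In particular, each $D_j$ meets $U_1,\ldots,U_r$ in this order.

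The mirror argument uses (d), the fact that no $U_i$ ever lies to the left of position $K+1$, and the $4r-1\geq3$ copies of $d$ between consecutive $D_j$. It shows that, until $D_j$ has met all the $U_i$, it overtakes at most $L_j-G'_j=k_j-1\leq2$ entries and is not overtaken. In particular, each $U_i$ meets $D_1,\ldots,D_m$ in this order.

Let $p_{ij}$ and $q_{ij}$ be the numbers of entries that $U_i$ and $D_j$, respectively, have overtaken when they meet. We have shown that $p_{ij}\in\{0,1\}$ is nondecreasing in $j$, that $q_{ij}\in\{0,\ldots,k_j-1\}$ is nondecreasing in $i$, and that the level of the meeting is \eqref{meet} with $p=p_{ij}$ and $q=q_{ij}$.

Fix $j$, and suppose that $p_{i_tj}=\sigma_j$ for all $t$. No such meeting occurs at a narrow level, so \eqref{narrow} and \eqref{meet} give $q_{i_tj}\neq t$ for all $t$. By monotonicity and induction, $q_{i_tj}\geq t+1$ for all $t$. This is impossible for $t=k_j-1$. Hence each clause $j$ contains a variable $y_i$ with $p_{ij}\neq\sigma_j$.

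Set $y_i=1$ if $p_{ij}=1$ for some positive clause $j$, and $y_i=0$ otherwise. All positive clauses are then satisfied. A negative clause $j$ contains a variable $y_i$ with $p_{ij}=0$. Since the positive clauses come first, monotonicity gives $y_i=0$, and this clause is satisfied too.
\end{proof}

\begin{lemma}\label{complete}
If the formula is satisfiable, then $x$ is sortable.
\end{lemma}
\begin{proof}
Let $y_i=p_i\in\{0,1\}$ be a satisfying assignment. Among the $t$ with $p_{i_t}\neq\sigma_j$, let $q_j$ be the smallest if clause $j$ is positive, and the largest if it is negative. Then
\begin{equation}\label{avoid}
q_j\neq t+p_{i_t}-\sigma_j\qquad(0\leq t<k_j).
\end{equation}
Indeed, if $p_{i_t}=\sigma_j$, the right side is $t\neq q_j$. Otherwise it is $t+1>q_j$ for a positive clause and $t-1<q_j$ for a negative one. We sort in four stages, keeping the names $A$ and $B$ for the two blocks as their entries are rearranged.

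\emph{Stage 1.} Let each $U_i$ overtake $p_i$ copies of $u$, and each $D_j$ overtake $q_j$ copies of $d$. This is legal by (a). Afterwards no two of the $U_i$ are adjacent, and no two of the $D_j$ are adjacent.

\emph{Stage 2.} Move the entries of $B$ one at a time through $A$, obtaining $u^KBAd^K$. No gate is used. By \eqref{meet}, $U_i$ meets $D_j$ at level $K+a+4(rj-i)+p_i-q_j$. The integers $rj-i$ are distinct for distinct pairs $(i,j)$, and all the offsets $p_i-q_j$ and $\sigma_j-t$ lie in $[-2,1]$. So this level can equal a level \eqref{narrow} only for the same clause $j$ and for $i=i_t$. That is excluded by \eqref{avoid}, and the stage is legal by (b).

\emph{Stage 3.} Move the last $K$ copies of $d$ one at a time leftwards through $A$. The $s$-th passage uses the levels from $K+b+s$ to $K+b+s+a-1$. For $1\leq t\leq a$, call the passages with $(t-1)a<s\leq ta$ \emph{round $t$}. The only gate used in round $t$ is the $t$-th right gate $g=K+b+ta$, and passages after round $a$ use no gate. During round $t$, position $g$ runs through the places of the block $A$ from right to left.

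Call $U_i$ \emph{blocked} in round $t$ if $t\leq G_i$. Before each passage in that round, if position $g$ holds a blocked entry, let it overtake its right neighbor. To see that this is possible, we show inductively that at the start of round $t$ each blocked $U_i$ has exactly
\[
R_i-p_i-(t-1)\geq1
\]
entries of $A$ to its right. This holds for $t=1$. If it holds for $t$, then no two blocked entries are adjacent. The right neighbor of a blocked $U_i$ is thus either $u$ or an unblocked $U_{i'}$, and in the latter case $G_{i'}<t\leq G_i$ gives $i'<i$. So the prescribed swaps are legal and involve disjoint pairs. Each blocked entry advances exactly one place within $A$ during the round. Since an entry blocked in round $t+1$ is blocked in round $t$, the induction continues.

With these swaps, the entry meeting $d$ at the gate is never blocked. All the passages are therefore legal by (a), (b) and (c).

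In the mirror fashion, move the first $K$ copies of $u$ rightwards through $B$, in $b$ rounds of $b$ passages. Round $t$ uses only the $t$-th left gate. At its start, each $D_j$ with $t\leq G'_j$ has $L_j-q_j-(t-1)\geq1$ entries of $B$ to its left, and the same argument applies with (d) in place of (c).

\emph{Stage 4.} The word is now $Bu^Kd^KA$. Move $d^K$ through $u^K$, and then sort the negative entries and the positive entries separately. All these swaps are legal by (a).
\end{proof}

Lemmas \ref{sound} and \ref{complete} complete the proof of Theorem \ref{sort}.

\begin{rem}
For fixed $\varepsilon$, all entries and capacities in the reduction are integers bounded by a polynomial in $r+m$, so the problem is strongly NP-complete. When all capacities are equal, the matrix is the usual one, and Proposition \ref{known} decides the question with $N(N-1)/2$ inequalities.
\end{rem}

\begin{thebibliography}{GSS}
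\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.
\bibitem[BH]{BH} B. Brink and R. B. Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. 296 (1993), 179--190.
\bibitem[Don]{Don} R. G. Donnelly, \emph{Root systems for asymmetric geometric representations of Coxeter groups}, arXiv:0707.3310.
\bibitem[Dy]{Dy} M. J. Dyer, \emph{Imaginary cone and reflection subgroups of Coxeter groups}, Dissertationes Math. 545 (2019).
\bibitem[Er1]{Er1} K. Eriksson, \emph{Node firing games on graphs}, Jerusalem Combinatorics '93, Contemp. Math. 178, Amer. Math. Soc., 1994, 117--127.
\bibitem[Er2]{Er2} K. Eriksson, \emph{Strong convergence and a game of numbers}, European J. Combin. 17 (1996), 379--390.
\bibitem[Fu1]{Fu1} X. Fu, \emph{Coxeter groups, imaginary cones and dominance}, Pacific J. Math. 262 (2013), 339--363.
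\bibitem[Fu2]{Fu2} X. Fu, \emph{Non-orthogonal geometric realizations of Coxeter groups}, arXiv:1112.3429.
\bibitem[Ga]{Ga} Q. R. Gashi, \emph{On a conjecture of Kottwitz and Rapoport}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 43 (2010), 1017--1038.
\bibitem[GJ]{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and intractability}, Freeman, 1979.
\bibitem[GS]{GS} Q. R. Gashi and T. Schedler, \emph{On dominance and minuscule Weyl group elements}, arXiv:0908.1091.
\bibitem[GSS]{GSS} Q. R. Gashi, T. Schedler and D. E. Speyer, \emph{Looping of the numbers game and the alcoved hypercube}, arXiv:0909.5324.
\bibitem[Gu]{Gu} G. Gu\'spiel, \emph{Complexity of finding perfect bipartite matchings minimizing the number of intersecting edges}, arXiv:1709.06805.
\bibitem[Ko]{Ko} T. H. Koornwinder, \emph{A note on the absolute bound for systems of lines}, Indag. Math. 38 (1976), 152--153.
\bibitem[Mo]{Mo} S. Mozes, \emph{Reflection processes on graphs and Weyl groups}, J. Combin. Theory Ser. A 53 (1990), 128--142.
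\bibitem[Na]{Na} K. Nakada, \emph{Colored hook formula for a generalized Young diagram}, Osaka J. Math. 45 (2008), 1085--1120.
\bibitem[Pr]{Pr} R. A. Proctor, \emph{Dynkin diagram classification of $\lambda$-minuscule Bruhat lattices and of $d$-complete posets}, J. Algebraic Combin. 9 (1999), 61--94.
\bibitem[Ste]{Ste} J. R. Stembridge, \emph{Minuscule elements of Weyl groups}, J. Algebra 235 (2001), 722--743.
\bibitem[Str]{Str} M. C. Strayer, \emph{Classifications of $\Gamma$-colored $d$-complete posets and upper $P$-minuscule Borel representations}, arXiv:2008.06745.
\bibitem[Vi]{Vi} \`E. B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971), 1083--1119.
\end{thebibliography}

\end{document}
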